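\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\title{\bf ON THE TWO-WAY SPEED OF LIGHT AND BODIES OF CONSTANT WIDTH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
If light covers every closed path of length $L$ in a time $L/c$, clocks can be set so that its one-way speed is $c$. We find what remains true when this law is assumed only for out-and-back paths, together with Fermat's principle that no detour beats the direct beam. With no hypothesis of continuity, stationarity or homogeneity, we prove that in Euclidean space the clocks can be set so that the time of flight is the support function of one fixed body of constant width. Every such body occurs. It follows that the $L/c$ law holds on all parallelograms, that its largest possible relative violation is $\sqrt{3/2}-1$, and that it holds on all paths once it holds on one triangle turned in every orientation. We also give a version for a finite laboratory, with an error of optimal order, and a version for non-constant two-way speed. The latter determines the asymmetric part of every continuous solution of Hilbert's fourth problem on $E^n$ with subquadratic growth.

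\section{INTRODUCTION}

The time spent by light on a closed path is read on a single clock, so it does not depend on a convention of simultaneity. For this reason Weyl \cite{WE} based the kinematics of light on the \emph{$L/c$ law}: a closed polygon of length $L$ is covered in a time $L/c$. Minguzzi \cite{M1} proved that, in a Euclidean space with this law, there is a resetting $\eta=t-\phi(x)$ of the clocks, unique up to a constant, that makes the one-way speed equal to $c$. If light is the fastest signal, the causal structure is then Minkowskian. Minguzzi and Macdonald \cite{MM} simplified the proof and split the hypothesis into two parts:
\begin{itemize}
\item the \emph{two-way law}, which is the $L/c$ law for out-and-back paths and is tested by the Michelson--Morley and Kennedy--Thorndike experiments;
\item Reichenbach's \emph{round-trip axiom}, that every triangle, of any shape, size and position, is covered in the same time in both senses.
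\end{itemize}
They showed by an example that the first part alone is not enough.

In later work Minguzzi \cite{M2} studied synchronization without the round-trip axiom. There the absence of redshift is assumed, and the time of flight is an abstract function which obeys the triangle inequality (Fermat's principle). This suggests a question: which laws of propagation obey both Fermat's principle and the two-way law? We give the complete answer in Section 2. Sections 3 and 4 weaken the hypotheses further, and the proofs are in the appendix.

\section{ANISOTROPY WITHOUT INHOMOGENEITY}

Let a clock be at rest at each point of $E^3$, set in an arbitrary way. A beam sent directly from $x$ to $y$, when the clock at $x$ reads $t$, arrives when the clock at $y$ reads $p_{xy}(t)$. We put $p_{xx}(t)=t$. The maps $p_{xy}:\mathbb R\to\mathbb R$ are subject only to two conditions. The first is the \emph{two-way law}
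\begin{equation}\label{two}
p_{yx}(p_{xy}(t))=t+2|x-y|/c .
\end{equation}
The second is \emph{Fermat's principle}: a beam guided by mirrors along a polygon $x_0x_1\dots x_k$ never arrives before the direct one,
\begin{equation}\label{fer}
p_{x_0x_k}(t)\le p_{x_{k-1}x_k}\circ\dots\circ p_{x_0x_1}(t).
\end{equation}
Neither condition depends on the synchronization.

Both follow from the $L/c$ law. This is clear for (\ref{two}), which makes each $p_{xy}$ a bijection. For (\ref{fer}), note that by (\ref{two}) the direct beam leaving $x_k$ at time $p_{x_0x_k}(t)-2|x_k-x_0|/c$ reaches $x_0$ at time $t$. Let it go on along the polygon, of length $\ell$. By the $L/c$ law it is back at $x_k$ at time $p_{x_0x_k}(t)+(\ell-|x_k-x_0|)/c\ge p_{x_0x_k}(t)$.

Recall that a convex body $K$ has the support function $h_K(v)=\max_{k\in K}k\cdot v$, and that it has \emph{constant width} $2$ if $h_K(v)+h_K(-v)=2|v|$ for all $v$ \cite{BF}. We write $R_K$ for the radius of the smallest ball containing $K$. For a closed plane polygon whose oriented sides have lengths $L_j$ and make angles $\theta_j$ with a fixed axis of the plane, we put
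\[
Z=\sum_j L_j\,e^{3i\theta_j}.
\]

\medskip\noindent{\bf Theorem 1.} Suppose that (\ref{two}) and (\ref{fer}) hold in $E^3$. Then:
\begin{itemize}
\item[a)] There are a convex body $K$ of constant width $2$ and a function $\phi$ such that
\begin{equation}\label{main}
p_{xy}(t)=t+h_K(y-x)/c+\phi(y)-\phi(x).
\end{equation}
Thus, in the time $\eta=t-\phi(x)$, light goes from $x$ to $y$ in a time $h_K(y-x)/c$. The pair $(K,\phi)$ is unique up to $K\to K+k$, $\phi\to\phi-k\cdot x/c+\text{const}$. Conversely, (\ref{main}) satisfies (\ref{two}) and (\ref{fer}) for every such pair.

\item[b)] The $L/c$ law holds on every closed polygon whose edge vectors can be grouped in opposite pairs. If $\tau$ is the time spent on a closed polygon of length $L$, the maximum over all closed polygons is
\begin{equation}\label{jung}
\max\Big|\frac{c\tau}{L}-1\Big|=R_K-1\le\sqrt{3/2}-1 ,
\end{equation}
and equality holds for some $K$.

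\item[c)] Let $\gamma$ be one closed plane polygon with $Z\ne0$, for instance any non-degenerate triangle. The following are equivalent: (i) every copy of $\gamma$ obtained by a rotation about a fixed point is covered in a time $L/c$; (ii) $K$ is a ball; (iii) the $L/c$ law holds on all closed polygons. If $Z=0$, then (i) does not imply (iii).

\item[d)] Suppose that information leaving $x$ at time $t$ is available at $y$ from the time $p_{xy}(t)$ on, and not earlier. Then the causal relation is $c\,\Delta\eta\ge h_K(\Delta x)$. This cone is that of a Minkowski metric if and only if $K$ is a ball.
\end{itemize}

Where $\phi$ is differentiable, the velocity of light in the original time $t$ and in the direction $\hat v$ is
\begin{equation}\label{speed}
\frac{c\,\hat v}{h_K(\hat v)+c\,\hat v\cdot\nabla\phi(x)} .
\end{equation}
All the dependence on position is in $\phi$, and is therefore conventional. So is the position of $K$. The shape of $K$ is measurable, and it is the only thing that is. Under the $L/c$ law we can take $h_K(v)=|v|$, and we recover the isotropic time, the elliptical velocity law and the Minkowskian causal structure of \cite{M1}.

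Our hypotheses are strictly weaker than the $L/c$ law. For small $\lambda\neq0$ the function
\begin{equation}\label{ex}
h(v)=|v|+\lambda\,v_1v_2v_3/|v|^2
\end{equation}
is convex, so it is the support function of a body of constant width $2$. On the triangle with edge vectors $(1,1,1)$, $(-1,0,0)$, $(0,-1,-1)$ it gives $c\tau=L+\lambda/3$.

For a smooth propagation it is elementary that the two-way law gives a body of constant width \emph{at each point}; compare \cite[Sec.~2]{AP}. The substance of statement a) is that this body cannot change shape from point to point, and that its displacement is a gradient. To our knowledge this has not been proved before, even in the smooth case. It shows, for instance, that the counterexample of \cite{MM}, in which $c\tau=L+c\oint A\cdot\dd l$ with $\nabla\times A\ne0$, must violate Fermat's principle, since it violates b) on small squares.

The theorem also bears on the experimental basis of the $L/c$ law. The evidence for the round-trip axiom quoted in \cite{MM} is a square ring laser. By b), once (\ref{two}) and (\ref{fer}) are granted, a square gives a null result whatever $K$ is, while other rings may deviate by about $22\%$. By c), the triangle is the only convex regular polygon that gives a conclusive test, and one triangle at one place is enough. Asymmetric rings have in fact been used to look for odd anisotropies, starting with the triangular interferometer of Trimmer et al.\ \cite{TR}; see also \cite{MI}. Those experiments are analysed in models that assume homogeneity. Theorem 1 derives it.

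\section{NON-CONSTANT TWO-WAY SPEED}

The homogeneity found above does not depend on the exact value of the two-way speed. Suppose that there is no redshift, so that $T(x,y)=c\,(p_{xy}(t)-t)$ is independent of $t$. Up to the factor $c$, this is the Fermat map of \cite{M2}. We call a real function $T$ \emph{projective} if $T(x,x)=0$ and
\[
T(x,z)\le T(x,y)+T(y,z),
\]
with equality whenever $y$ lies on the segment $xz$. This expresses Fermat's principle for straight rays. We split $T=d+a$, where
\[
d(x,y)=\tfrac12[T(x,y)+T(y,x)],\qquad a(x,y)=\tfrac12[T(x,y)-T(y,x)] .
\]
The function $d$ is the radar distance. The sum of $a$ along a closed polygon measures its Sagnac effect.

\medskip\noindent{\bf Theorem 2.} Let $T$ be projective on $E^n$, $n\ge2$. Suppose that $d$ is continuous and that $d(0,x)=o(|x|^2)$ as $|x|\to\infty$. Then
\begin{equation}\label{hil}
T(x,y)=d(x,y)+\alpha(y-x)+\phi(y)-\phi(x)
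\end{equation}
for some function $\phi$ and some continuous $\alpha$ with $\alpha(sv)=s\alpha(v)$ for all real $s$. The statement is false if $o(|x|^2)$ is replaced by $O(|x|^2)$.

\medskip
The hypotheses on $d$ hold whenever the two-way speed has a positive lower bound, however it varies with position and direction. The Sagnac effect of a ring is then independent of where the ring is placed, and it vanishes on parallelograms. For $n=3$ the proof of Theorem 1c) applies unchanged: the round-trip axiom for the rotated copies of one triangle implies it for all triangles.

Describing the projective metrics is Hilbert's fourth problem. It is solved for symmetric metrics \cite{PO}, while the asymmetric case on convex subsets of $E^n$ is listed as open in \cite{AP}. Two earlier results are close to Theorem 2. On real projective space, \'Alvarez Paiva \cite{AP}, extending a theorem of Berck, proved that $a(x,y)=\phi(y)-\phi(x)$. On $E^n$, \'Alvarez Paiva and Barbosa Gomes \cite{AB} proved that a \emph{periodic} $C^2$ projective Finsler metric is a norm plus a differential, and they noted that this fails for continuous metrics. Theorem 2 concerns only the asymmetric part, but it needs neither periodicity nor differentiability. Since periodic metrics grow linearly, it shows that the additional continuous periodic solutions owe their existence entirely to the symmetric part.

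\section{A FINITE LABORATORY}

In a bounded region $K$ can vary from point to point, but only slowly.

\medskip\noindent{\bf Theorem 3.} Suppose that (\ref{two}) and (\ref{fer}) hold in the ball $|x|<R$ of $E^3$. Then:
\begin{itemize}
\item[a)] There are a body $K$ of constant width $2$ and a function $\phi$ such that, for all $r<R$ and $|x|,|y|\le r$,
\[
\Big|p_{xy}(t)-t-\phi(y)+\phi(x)-\frac{h_K(y-x)}{c}\Big|\le\frac{8r}{R-r}\,\frac{|x-y|}{c}.
\]
\item[b)] A parallelogram with sides $\ell_1,\ell_2$ contained in $|x|\le r$ satisfies $|c\tau-L|\le2\ell_1\ell_2/(R-r)$.
\item[c)] If the $L/c$ law holds in some open ball, however small, it holds throughout $|x|<R$.
\end{itemize}
For $r\le R/2$ the bounds in a) and b) are optimal up to a constant factor.

\section{CONCLUSIONS}

The two-way law and Fermat's principle already force light to propagate homogeneously, in a suitable synchronization. What separates them from the $L/c$ law is the shape of one body of constant width. This shape is invisible to out-and-back paths and to square rings, and one triangular ring decides whether it is a ball. The results are kinematical. They do not say which bodies can arise from a field theory, and they take Fermat's principle to hold exactly.

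\section*{APPENDIX}

We set $c=1$. The region $\Omega$ is $E^n$ or the ball $|x|<R$, and $\nabla$ always acts on $x$. Three lemmas are needed. The first adapts the argument of \cite{MM} for the absence of redshift, with Fermat's principle in place of straight propagation.

\medskip\noindent{\bf Lemma 1.} If (\ref{two}) and (\ref{fer}) hold in $\Omega$, then $T(x,y)=p_{xy}(t)-t$ is independent of $t$ and projective, and $d(x,y)=|x-y|$.

\medskip\noindent{\bf Proof.} Let $g=p_{xy}$ and $\ell=|x-y|>0$. Evaluating $g\circ p_{yx}\circ g$ in two ways gives $g(t+2\ell)=g(t)+2\ell$. Applying (\ref{fer}) to a path $xwxy$ with $|w-x|=s/2$ gives $g(t)\le g(t+s)$ for all $t$ and all small $s>0$. So every $p_{xy}$ is non-decreasing.

Now prolong the segment $xy$ beyond $y$ by $s/2$, to a point $z$. By (\ref{two}), (\ref{fer}) and monotonicity,
\[
t+2\ell+s=p_{zx}p_{xz}(t)\le p_{zx}p_{yz}g(t)\le p_{yx}p_{zy}p_{yz}g(t)=p_{yx}(g(t)+s).
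\]
Applying $g$ to both ends we get $g(t+s)+2\ell\le g(t)+s+2\ell$. Hence $g(t)-t$ is non-increasing. It is also periodic, so it is constant.

Conditions (\ref{two}) and (\ref{fer}) now say that $d(x,y)=|x-y|$ and that $T$ obeys the triangle inequality. If $y$ is on the segment $xz$, the inequalities for $xyz$ and $zyx$ add up to an equality, so each of them is an equality. $\square$

\medskip
Let $T$ be projective with $d$ continuous. Replace $T(x,y)$ by $T(0,x)+T(x,y)-T(0,y)$. This is a resetting of the clocks and only changes $\phi$ in our statements. The new $T$ is non-negative, hence $T\le2d$. By the triangle inequality, $|T(x,y)-T(x',y')|\le2d(x,x')+2d(y,y')$. \emph{We may therefore assume that $T$ is continuous and $0\le T\le2d$.}

Next we smooth $T$ by averaging, an idea used by Pogorelov \cite{PO} for symmetric metrics. Let $\chi_\epsilon$ be a smooth probability density, with respect to the bi-invariant Haar measure, on the group of proper motions $gx=Qx+q$. Let it be supported where $\|Q-I\|\le\epsilon$ and $|q|\le\epsilon$. Put
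\[
T_\epsilon(x,y)=\int\chi_\epsilon(g)\,T(gx,gy)\,\dd g
\]
on $\Omega_\epsilon$, which is $E^n$ or the ball of radius $R-\epsilon$. Then $T_\epsilon$ is projective and non-negative, and $T_\epsilon\to T$ locally uniformly. We denote its antisymmetric part by $a_\epsilon$.

\medskip\noindent{\bf Lemma 2.} There is a function $F(x,v)\ge0$, smooth for $v\ne0$, convex and positively homogeneous of degree one in $v$, such that
\begin{equation}\label{int}
T_\epsilon(x,x+v)=\int_0^1F(x+sv,v)\,\dd s .
\end{equation}
It satisfies Hamel's equations \cite{HA}
\begin{equation}\label{ham}
\sum_j v^j\frac{\p^2F}{\p x^j\p v^i}=\frac{\p F}{\p x^i}.
\end{equation}
If $d(x,y)=|x-y|$, then $F(x,v)+F(x,-v)=2|v|$.

\medskip\noindent{\bf Proof.} Fix a unit vector $e$, and let $\sigma_s$ be the translation by $se$. For a motion $k$ and $s\ge0$ put
\[
N(k,s)=T_\epsilon(k(0),k(se))=\int\chi_\epsilon(gk^{-1})\,T(g(0),g(se))\,\dd g .
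\]
This is smooth in $k$, with all $k$-derivatives continuous in $(k,s)$. Additivity on lines reads $N(k,s+s')=N(k,s)+N(k\sigma_s,s')$. Integrating over $0\le s'\le s_0$, with $s_0$ small, we get
\[
s_0N(k,s)=\int_s^{s+s_0}N(k,s')\,\dd s'-\int_0^{s_0}N(k\sigma_s,s')\,\dd s' .
\]
So $N$ is $C^1$ in $s$, and $\p_sN(k,0)$ is smooth in $k$. The latter depends only on $x=k(0)$ and $u=k(e)-k(0)$. As $k\mapsto(x,u)$ is a submersion, it defines a smooth $F(x,u)$, which we extend by homogeneity. By additivity $\p_sN(k,s)=F(x+su,u)$, and this is (\ref{int}).

Divide the triangle inequality for the points $x$, $x+sv$, $x+sv+sw$ by $s$ and let $s\to0$. This gives $F(x,v+w)\le F(x,v)+F(x,w)$, so $F$ is convex in $v$. Approximating a regular curve by inscribed polygons, we see that segments minimize $\int F$. They therefore solve the Euler--Lagrange equations, which are (\ref{ham}). The last claim holds because motions preserve $|x-y|$. $\square$

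\medskip
The function $a_\epsilon$ is given by (\ref{int}) with $F$ replaced by its odd part $F^-(x,v)=\frac12[F(x,v)-F(x,-v)]$. We define
\[
B(x;v,w)=w\cdot\nabla F^-(x,v)-v\cdot\nabla F^-(x,w).
\]
The sum of $a_\epsilon$ along the parallelogram $x$, $x+v$, $x+v+w$, $x+w$ is
\begin{equation}\label{par}
-\int_0^1\!\!\int_0^1B(x+sv+s'w;v,w)\,\dd s\,\dd s' .
\end{equation}

Restrict $F$ to a plane with complex coordinate $z$, and write $\p=\p/\p z$, $\bar\p=\p/\p\bar z$. Expand
\[
f(z,\theta)=F(z,e^{i\theta})=\sum_{m\in\mathbb Z}f_m(z)e^{im\theta},\qquad
b(z,\theta)=2\,{\rm Re}\!\!\sum_{m=3,5,\dots}\!\!f_m(z)e^{im\theta},
\]
and extend $b$ to all vectors of the plane by homogeneity. Such expansions in the direction angle are a standard tool for geodesic flows \cite{GK}.

\medskip\noindent{\bf Lemma 3.} For every $m$,
\begin{equation}\label{chain}
(m-1)\,\p f_m+(m+3)\,\bar\p f_{m+2}=0 .
\end{equation}
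Hence $f_3$ is holomorphic, and if $f_m$ is constant, $m\ge3$, then $f_{m+2}$ is holomorphic. For $x$ in the plane and $v,w$ tangent to it,
\begin{equation}\label{Bb}
B(x;v,w)=w\cdot\nabla b(x,v)-v\cdot\nabla b(x,w).
\end{equation}

\noindent{\bf Proof.} The derivatives along $e^{i\theta}$ and $ie^{i\theta}$ are $X=e^{i\theta}\p+e^{-i\theta}\bar\p$ and $Y=ie^{i\theta}\p-ie^{-i\theta}\bar\p$. The component of (\ref{ham}) along $ie^{i\theta}$ is $X\p_\theta f=Yf$. Comparing the coefficients of $e^{i(m+1)\theta}$ gives (\ref{chain}). On the plane, $F^-$ is the sum of $b$ and of the one-form $f_1\dd z+f_{-1}\dd\bar z$. For $m=-1$, Eq.~(\ref{chain}) reads $\p f_{-1}=\bar\p f_1$. So this form is closed and does not contribute to $B$. $\square$

\medskip\noindent{\bf Proof of Theorem 2.} Fix $\epsilon$, a plane, and a point $z_0$ of the plane. Let $D_\rho$ be the disc of radius $\rho$ about $z_0$. From $T(x,y)\le2d(0,x)+2d(0,y)$ we get $\sup_{D_\rho\times D_\rho}T_\epsilon=o(\rho^2)$. For each $\theta$, integrate $f(\cdot,\theta)$ along the chords of $D_\rho$ with direction $\theta$ and use (\ref{int}). Since $f\ge0$, we have $|f_m|\le f_0$, and therefore
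\[
\int_{D_\rho}|f_m|\le\int_{D_\rho}f_0\le2\rho\sup_{D_\rho\times D_\rho}T_\epsilon=o(\rho^3).
\]
If $f_m$ is holomorphic, then
\[
f_m'(z_0)=\frac{2}{\pi\rho^4}\int_{D_\rho}f_m(z)\,(\bar z-\bar z_0)\longrightarrow0\qquad(\rho\to\infty),
\]
the integrals being taken with respect to area. As $z_0$ is arbitrary, $f_m$ is constant. By Lemma 3 and induction, $f_3,f_5,\dots$ are all constant. This holds in every plane, so $B\equiv0$ by (\ref{Bb}).

Thus $w\cdot\nabla F^-(x,v)=v\cdot\nabla F^-(x,w)$, which is linear in $v$. Integrating in $x$ gives $F^-(x,v)=F^-(0,v)+A(x)\cdot v$ for a smooth field $A$. The equation $B=0$ now says that $A$ is a gradient. Hence
\[
a_\epsilon(x,y)=\alpha_\epsilon(y-x)+\phi_\epsilon(y)-\phi_\epsilon(x),
\]
with $\alpha_\epsilon$ odd and homogeneous, and $\phi_\epsilon(0)=0$.

It remains to let $\epsilon\to0$. By moving a linear function from $\alpha_\epsilon$ to $\phi_\epsilon$, we may assume that $\alpha_\epsilon$ vanishes on the coordinate axes. Then $\alpha_\epsilon(v)$ is the sum of $a_\epsilon$ along the polygon that goes straight from $0$ to $v$ and returns by $n$ steps parallel to the axes. So $\alpha_\epsilon$ converges locally uniformly, and so does $\phi_\epsilon(x)=a_\epsilon(0,x)-\alpha_\epsilon(x)$. The limits satisfy (\ref{hil}). The counterexample with quadratic growth is given at the end of the appendix. $\square$

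\medskip\noindent{\bf Proof of Theorem 1.} a) By Lemma 1 and Theorem 2, $T(x,y)=h(y-x)+\phi(y)-\phi(x)$ with $h(v)=|v|+\alpha(v)$. The triangle inequality makes $h$ subadditive, so $h=h_K$ for a compact convex set $K$. As $\alpha$ is odd, $K$ has constant width $2$. If $(K',\phi')$ is another pair, summing over triangles shows that $h_{K'}-h_K$ is additive. Being continuous, it equals $k\cdot v$ for some $k$, which gives the uniqueness. The converse is immediate from subadditivity and constant width.

b) A closed polygon with edge vectors $e_j$ has
\[
\tau=\sum_j h_K(e_j)=L+\sum_j\alpha(e_j),
\]
and opposite edges cancel in the last sum. Translate $K$ so that its smallest enclosing ball is centred at the origin. Then $h_K(v)\le R_K|v|$, so $\tau\le R_KL$. The same bound for the reversed polygon gives $2L-\tau\le R_KL$.

The centre of the smallest enclosing ball lies in the convex hull of the contact points. So there are unit vectors $u_j$ with $R_Ku_j\in K$, and numbers $\lambda_j>0$ with $\sum\lambda_ju_j=0$. The polygon with edges $\lambda_ju_j$ has $\tau=R_KL$. This proves the equality in (\ref{jung}).

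We now use two classical facts \cite{BF}. A subset of $E^3$ of diameter $2$ lies in a ball of radius $\sqrt{3/2}$ (Jung's theorem), and it lies in a body of constant width $2$. As $K$ has diameter $2$, the first fact gives $R_K\le\sqrt{3/2}$. The second, applied to the regular tetrahedron of edge $2$, gives a body for which equality holds.

c) Clearly (ii) implies (iii), and (iii) implies (i). Assume (i). Let $\alpha(\theta)$ be the restriction of $\alpha$ to a great circle of the unit sphere. Turning $\gamma$ within a plane parallel to this circle, we get $\sum_jL_j\alpha(\theta_j+\theta)=0$ for all $\theta$. Since $Z\ne0$, the Fourier coefficients of order $\pm3$ of $\alpha$ vanish on every great circle.

The continuous functions on the sphere with this property form a closed rotation-invariant space $W$. The component of $\alpha$ in the space $\mathcal H_l$ of spherical harmonics of degree $l$ is a weighted integral of rotated copies of $\alpha$, so it lies in $W$. If it is not zero, then $\mathcal H_l\subset W$ by irreducibility. This is impossible for odd $l\ge3$. Indeed, on the equator $Y_l^3$ is a non-zero multiple of $P_l'''(0)e^{3i\theta}$, and the Legendre polynomial $P_l$ has a non-zero cubic term. As $\alpha$ is odd, only $l=1$ is left. So $\alpha$ is linear and $K$ is a ball.

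For a closed polygon $\sum L_je^{\pm i\theta_j}=0$. If a triangle had $Z=0$, we would have $\sum_j(L_je^{-i\theta_j})\zeta_j^q=0$ for $q=0,1,2$, where $\zeta_j=e^{2i\theta_j}$. For a non-degenerate triangle the three $\zeta_j$ are distinct, so the Vandermonde determinant excludes this.

Finally, on each great circle the odd part of (\ref{ex}) contains only the orders $\pm1$ and $\pm3$. If $Z=0$, this example satisfies (i) but not (iii).

d) The first claim restates (\ref{main}). A ball centred at the origin gives the standard Minkowski cone, and translating $K$ is a linear change of the coordinates $(x,\eta)$. Conversely, let the cone be quadratic, and place the origin in the interior of $K$, so that the time axis is timelike. Solving the equation of the cone for $\Delta\eta$ expresses $h_K$ as a linear form plus the square root of a quadratic form. Its odd part $\alpha$ is then linear. $\square$

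\medskip\noindent{\bf Proof of Theorem 3.} We use Lemmas 1--3. The main step is the estimate
\begin{equation}\label{grad}
|\nabla b(z,\theta)|\le1/\delta ,
\end{equation}
valid in every plane, where $\delta$ is the distance of the point $z$ from the boundary of $\Omega_\epsilon$. We obtain it from a generating function of the kind used in the complex analysis of transport equations \cite{BP}.

By convexity $f+\p_\theta^2f\ge0$. The values of this function at $\theta$ and $\theta+\pi$ add up to $2$, so $|f+\p_\theta^2f-1|\le1$. For $m=2k+3$, $k\geq0$, put
\[
u_k=(m^2-1)f_m=4(k+1)(k+2)f_{2k+3}.
\]
Parseval's identity gives $\sum|u_k|^2\le1/2$. Equation (\ref{chain}) becomes $\bar\p u_0=0$ and $\bar\p u_{k+1}+\p u_k=0$. Hence, for $|\mu|=s<1$, the function $U(z,\mu)=\sum u_k(z)\mu^k$ satisfies
\[
\bar\p U+\mu\,\p U=0,\qquad |U|\le[2(1-s^2)]^{-1/2}.
\]
The series may be differentiated termwise because $f$ is smooth. The differential equation says that $U$ is a holomorphic function of $z-\mu\bar z$. The map $z\mapsto z-\mu\bar z$ stretches lengths by a factor between $1-s$ and $1+s$. By Cauchy's estimate, the derivative of $U$ along any unit vector of the plane has modulus at most
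\[
\frac{1+s}{(1-s)\,\delta\,\sqrt{2(1-s^2)}} .
\]
Since $\int_0^1(1-s)s^k\dd s=1/[(k+1)(k+2)]$, we have
\[
b(z,\theta)=\frac12\,{\rm Re}\Big[e^{3i\theta}\int_0^1(1-s)\,U(z,se^{2i\theta})\,\dd s\Big].
\]
Therefore
\[
|\nabla b|\le\frac1{2\sqrt2\,\delta}\int_0^1\frac{1+s}{\sqrt{1-s^2}}\,\dd s=\frac{1+\pi/2}{2\sqrt2\,\delta}<\frac1\delta ,
\]
which proves (\ref{grad}).

From now on let $|x|\le r$ and $\delta=R-\epsilon-r>0$. By (\ref{Bb}) and (\ref{grad}),
\begin{equation}\label{Bbound}
|B(x;v,w)|\le2|v||w|/\delta .
\end{equation}
Inserting this in (\ref{par}) and letting $\epsilon\to0$ proves b).

To prove a), let $\langle\cdot\rangle$ be the average over unit vectors $u$, and put $(Pg)(v)=3\langle g(u)\,u\cdot v\rangle$. The operator $P$ fixes linear functions, and $|Pg(v)|\le\frac32|v|\max_{|u|=1}|g(u)|$. Define
\[
A(x)=3\langle F(x,u)\,u\rangle,\quad D(v,w)=w\cdot\nabla F(x,v),\quad M(v,w)=w\cdot\nabla(A\cdot v).
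\]
The even part of $F$ is $|v|$, so $B=D(v,w)-D(w,v)$. Let $P_v$ and $P_w$ denote $P$ acting on $v$ and on $w$. As $D$ is linear in its second argument, $P_vB=M(v,w)-D(w,v)$. With (\ref{Bbound}) this gives
\begin{align}
|D(v,w)-M(v,w)|&=|B-P_vB|\le5|v||w|/\delta,\label{e1}\\
|M(v,w)-M(w,v)|&=|P_wP_vB|\le\tfrac92|v||w|/\delta.\label{e2}
\end{align}
Put $h_\epsilon(v)=F(0,v)-A(0)\cdot v$ and $\phi_\epsilon(x)=\int_0^1A(sx)\cdot x\,\dd s$. Integrating (\ref{e1}) from $0$ to $x$ we find
\[
|F(x,v)-A(x)\cdot v-h_\epsilon(v)|\le5r|v|/\delta .
\]
By (\ref{e2}), with $M$ evaluated at the point $sx$,
\[
|(A-\nabla\phi_\epsilon)(x)\cdot v|=\Big|\int_0^1s\,[M(v,x)-M(x,v)]\,\dd s\Big|\le\tfrac94r|v|/\delta .
\]
Adding these bounds and using (\ref{int}), we obtain for $|x|,|y|\le r$
\[
|T_\epsilon(x,y)-h_\epsilon(y-x)-\phi_\epsilon(y)+\phi_\epsilon(x)|\le8r|x-y|/\delta .
\]
Each $h_\epsilon$ is the support function of a body of constant width $2$. From $0\le F\le2|v|$ we get $|A|\le3$. So the functions $h_\epsilon$ and $\phi_\epsilon$, which vanish at the origin and do not depend on $r$, are locally Lipschitz uniformly in $\epsilon$. A subsequence converges by the Arzel\`a--Ascoli theorem, and the limit proves a).

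To prove c), choose a ball $V$ such that, for all small $\epsilon$, the sum of $a_\epsilon$ vanishes on every triangle in $V$. Shrinking the triangles shows that $F^-(x,\cdot)$ is linear for $x\in V$. In a plane that meets $V$, the functions $f_3,f_5,\dots$ thus vanish on an open set. By Lemma 3, the identity theorem and induction, they vanish on the whole section of $\Omega_\epsilon$ by that plane.

Now take any $x\in\Omega_\epsilon$, any $v\neq0$ such that the line $x+\mathbb Rv$ meets $V$, and any $w$. A plane through $x$ tangent to $v$ and $w$ meets $V$. Hence
\[
F^-(x,v+w)=F^-(x,v)+F^-(x,w),\qquad B(x;v,w)=0 .
\]
The admissible vectors $v$ include a basis and its non-zero multiples. So $F^-$ is a one-form, and it is closed. Thus $a_\epsilon$ sums to zero on all closed polygons, and so does its limit $a$. $\square$

\medskip\noindent{\bf Optimality in Theorems 2 and 3.} Let $F(x,v)$ be smooth for $v\ne0$, convex and positively homogeneous in $v$, with $\p^2F/\p x^i\p v^j$ symmetric. Then the integral (\ref{int}) is projective. Indeed, for fixed $u$ the one-form $\sum_i(\p F/\p v^i)(x,u)\,\dd x^i$ is closed, does not exceed $F$, and equals $F$ on vectors of direction $u$. So segments minimize $\int F$.

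Let $\psi(v)=v_1^4/|v|^2$ and $\Psi(x,v)=\sum_i x^i\,\p\psi/\p v^i$. The function $\Psi$ is odd and homogeneous of degree one in $v$, and its mixed derivatives are symmetric. The second derivatives of $\psi$ are homogeneous of degree zero. Hence, for $|v|=1$, the $v$-Hessian of $\Psi$ annihilates $v$ and has norm at most $C|x^\perp|$, where $C$ is a constant and $x^\perp$ is the component of $x$ orthogonal to $v$. For $v=\ell(\cos\theta,\sin\theta)$ and $w=\ell(-\sin\theta,\cos\theta)$ in the first coordinate plane, the quantity $B$ formed with $\Psi$ is
\begin{equation}\label{sq}
\ell^2\frac{\dd}{\dd\theta}(\cos^4\theta+\sin^4\theta)=-\ell^2\sin4\theta .
\end{equation}

For Theorem 3 take $F=|v|+\Psi/(CR)$. It is convex in $v$ for $|x|<R$, so it defines a propagation obeying (\ref{two}) and (\ref{fer}) there. By (\ref{par}) and (\ref{sq}), a square of side $r$ centred at the origin, with $\theta=\pi/8$, has $|\tau-L|=r^2/(CR)$. This matches b). Every law of the form (\ref{main}) gives $\tau=L$ on this square. So, for any $K$ and $\phi$, the error in a) is at least $r|x-y|/(4CR)$ on one of the sides.

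For Theorem 2 take
\[
F_0(x,v)=\int_{S^{n-1}}\sqrt{1+(u\cdot x)^2}\;|u\cdot v|\,\dd u .
\]
It is even in $v$, smooth for $v\ne0$, and its mixed derivatives are symmetric. For $|v|=1$ its $v$-Hessian on a unit vector $w\perp v$ is
\[
2\int_{S^{n-1}\cap v^\perp}\sqrt{1+(u\cdot x)^2}\,(u\cdot w)^2\,\dd u\ \ge\ 2\int_{S^{n-1}\cap v^\perp}|u\cdot x^\perp|\,(u\cdot w)^2\,\dd u\ \ge\ \kappa|x^\perp| ,
\]
where, by compactness, $\kappa>0$ depends only on $n$. So $F_0+(\kappa/C)\Psi$ is convex in $v$ for every $x\in E^n$. It defines a continuous projective $T$ with $d(0,x)=O(|x|^2)$. By (\ref{sq}) this $T$ has a Sagnac effect on some squares, which (\ref{hil}) forbids. $\square$

\end{document}
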